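\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[defin]{Remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ssh}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\red}{/\!\!/}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\main}[2]{M_{#1}(#2)^{main}}

\title{Quotient singularities which no moduli space of constellations resolves}
\author{Claude}
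\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every prime $p\geq 5$ the singularity $\frac1p(1,2,\dots,p-1)$ is not resolved by a moduli space of $\theta$-stable constellations for any $\theta$, even after passing to the main component and normalising. We deduce the same for all sufficiently large representations of any reductive group which is not finite of order $2^a3^b$. Conversely, constellations resolve all quotients by a finite group whose chief factors have order at most $4$. In particular, this determines the abelian, nilpotent and supersolvable finite groups all of whose quotient singularities are resolved by constellations.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a non-trivial complex reductive group, possibly finite, and $V$ a finite-dimensional $G$-module such that the general fibre of the quotient map $V\to V\red G$ is a free orbit. A \textit{constellation} on $V$ is a $G$-equivariant coherent sheaf whose global sections form the regular representation $\C[G]$. Given a stability parameter $\theta$, there is a moduli space $M_\theta(V)$ of $\theta$-stable constellations. It is due to Craw and Ishii \cite{CI} for finite groups and to Becker and Terpereau \cite{BT} for infinite ones. A special choice of $\theta$ gives the $G$-Hilbert scheme, respectively the invariant Hilbert scheme of Alexeev and Brion \cite{AB}. For every $\theta$ there is one irreducible component $\main{\theta}{V}$ which maps birationally to $V\red G$.

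This map is often a resolution of singularities. It is one for generic $\theta$ if $G$ is a finite subgroup of $Gl_2$ \cite{Ish} or of $Sl_3$ \cite{BKR,CI}, and in the second case all projective crepant resolutions arise in this way \cite{CI,Yam}. Terpereau \cite{Ter} gives examples for the classical groups. Singular moduli spaces are known as well. They appear in the work of Sardo Infirri \cite{SI}, see also Mohri's computations for fourfolds \cite{Moh}, and Craw, Maclagan and Thomas \cite{CMT2} found a non-normal main component. However, a change of $\theta$ may remove the singularities. For instance, K\k{e}dzierski \cite{Ked} and Jung \cite{Jun} obtain a resolution of every terminal quotient threefold from a suitable $\theta$, although its $G$-Hilbert scheme is usually singular.

This leads to a basic question: Can $\theta$ always be chosen so that $\main{\theta}{V}$ resolves $V\red G$? Becker and Terpereau introduce their spaces as candidates for resolutions and leave open when they are. We know of no earlier result excluding all parameters at once. The answer turns out to be negative for every infinite group and for most finite groups:

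\begin{thm}\label{negative}
Let $G$ be a reductive group which is not a finite group of order $2^a3^b$. Then there is a $G$-module $V_0$ such that for every $G$-module $V\supset V_0$ and every $\theta$, neither $\main{\theta}{V}$ nor its normalisation is a resolution of singularities of $V\red G$. If $G$ is cyclic of prime order $p\geq5$, one can take the module $V_0$ of type $\frac1p(1,2,\dots,p-1)$.
\end{thm}

The smallest of these examples is the isolated symplectic fourfold singularity $\frac15(1,2,3,4)$. The conclusion also holds for $Sl_2$ acting on binary forms of any odd degree $d\geq7$. The primes $2$ and $3$ are true exceptions:

\begin{thm}\label{positive}
Let $G$ be a finite group all of whose chief factors have order at most $4$. Then there is a generic $\theta$ such that $\main{\theta}{V}$ is a resolution of singularities of $V/G$ for every faithful $G$-module $V$.
\end{thm}

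\begin{rem}
The chief factors of a finite supersolvable group have prime order. Hence for such a group, in particular for an abelian or nilpotent one, \emph{constellations resolve $V/G$ for all faithful $V$ if and only if $|G|=2^a3^b$}. The two theorems leave only the groups of order $2^a3^b$ with a chief factor of order greater than $4$. We do not settle these in general, but remark \ref{order72} shows that the conclusion of theorem \ref{negative} holds for one of them.
\end{rem}

The paper is structured as follows: Section 2 recalls the moduli spaces and, for abelian groups, the toric description of the main component by Sardo Infirri \cite{SI} and Craw, Maclagan and Thomas \cite{CMT}. In section 3 we express the fan through a linear programme. For $G=\Z/p$ we use three or four coordinates at a time to extract conditions which smoothness imposes on the partial sums of $\theta$ along an arithmetic progression. In section 4 we show that these conditions cannot hold for all progressions simultaneously. Section 5 carries the result over to reductive groups by means of slices, which proves theorem \ref{negative}. There we also prove theorem \ref{positive}, using the iterated Hilbert schemes of Ishii, Ito and Nolla de Celis \cite{IIN}.

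\section{Moduli of constellations after Craw--Ishii and Becker--Terpereau}

We identify sheaves on $V$ with their modules of global sections, and all subsheaves are equivariant. A resolution is a proper birational morphism from a smooth variety.

A \textit{stability parameter} is a non-zero element $\theta\in\Q^{\Irr G}$ such that the set $D_-=\{\rho\mid\theta_\rho<0\}$ is finite and $\sum_\rho\theta_\rho\dim\rho=0$. For a subsheaf $F'$ of a constellation put
$$\theta(F')=\sum_{\rho\in\Irr G}\theta_\rho\dim\Hom_G(\rho,F').$$

\begin{defin}\cite{CI,BT}
If $G$ is finite, a constellation $F$ is \textit{$\theta$-stable} if $\theta(F')>0$ for all subsheaves $0\neq F'\subsetneq F$. If $G$ is infinite, this is required only for those $F'$ which are generated by their isotypic components of type $\rho\in D_-$. Semistability is defined by weak inequalities, and $\theta$ is \textit{generic} if it implies stability.
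\end{defin}

By \cite{CI,BT}, the isomorphism classes of $\theta$-stable constellations are the points of a quasi-projective scheme $M_\theta(V)$, constructed as a geometric quotient. Stable constellations have only scalar endomorphisms and contain the trivial representation once. So the tautological family, twisted by the inverse of its line bundle of invariants, descends to $M_\theta(V)$. The ring $\C[V]^G$ acts by scalars on each stable constellation, and this gives the Hilbert--Chow morphism
$$\eta\colon M_\theta(V)\to V\red G.$$
For finite $G$ and generic $\theta$ it is projective.

If a fibre of the quotient map is a free orbit, its structure sheaf is the only constellation on it. This sheaf has no non-trivial subsheaves, so it is stable for every $\theta$. Hence exactly one irreducible component of $M_\theta(V)$ dominates $V\red G$, and it does so birationally.

\begin{defin}
This component, with its reduced structure, is the \textit{main component} $\main{\theta}{V}$.
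\end{defin}

Now let $G$ be finite abelian with character group $A$, written additively, and let $B=(a_1,\dots,a_n)$ be the list of characters of the coordinates of $V$. A parameter is a function $\theta\colon A\to\Q$ with sum zero. We call it \textit{general} if its sum over every non-empty proper subset of $A$ is non-zero. General parameters are generic.

The McKay quiver has an arrow $x\to x+a_i$ with label $i$ for every $x\in A$ and every $i$. A \textit{$\theta$-flow} assigns non-negative real numbers to the arrows such that inflow minus outflow equals $\theta(x)$ at each vertex $x$. Its \textit{type} is the vector in $\R^n$ whose $i$-th entry is the total flow on the arrows with label $i$. Let $P_\theta(B)$ be the polyhedron of types of $\theta$-flows, $M=\{u\in\Z^n\mid\sum u_ia_i=0\}$ the lattice of invariant monomials and $N$ its dual. We use the following result. The sign of $\theta$ in it depends on conventions and will not matter.

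\begin{prop}\label{toric}\cite{CMT}, cf.\ \cite{SI}.
For generic $\theta$, the normalisation of $\main{\theta}{V}$ is the toric variety given by the lattice $N$ and the inner normal fan $\Sigma_\theta(B)$ of $P_\theta(B)$.
\end{prop}

\begin{remark}\label{face}
Let $B'$ be a sublist of $B$ which still generates $A$. Then $P_\theta(B')$ is the face of $P_\theta(B)$ on which the remaining coordinates vanish, and it has full dimension in that coordinate subspace. Its toric variety is therefore an orbit closure in the toric variety of $P_\theta(B)$. Thus if $\Sigma_\theta(B)$ is smooth, so is $\Sigma_\theta(B')$.
\end{remark}

\section{Determination of conditions for smoothness}

\subsection{The fan as a linear programme}

The fan $\Sigma_\theta(B)$ subdivides the orthant $\R^n_{\geq0}$. For $w$ in the orthant, duality of linear programming gives
\begin{equation}\label{dual}
\Phi(w):=\min_{u\in P_\theta(B)}\langle w,u\rangle
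=\max\Big\{\sum_{x\in A}\theta(x)c(x)\;\Big|\;c\colon A\to\R,\ c(x+a_i)-c(x)\leq w_i\text{ for all }x,i\Big\}.
\end{equation}
A linear form $\Lambda$ with $\Lambda\geq\Phi$ on the orthant is a point of $P_\theta(B)$, and its normal cone is the set $\{\Lambda=\Phi\}$. So this set is a cone of $\Sigma_\theta(B)$. All cones below will be obtained in this way.

\subsection*{Application to $\Z/p$}

Let $A=\Z/p$ with $p\geq5$ prime. Until the end of section 4 we assume, aiming at a contradiction, that
\begin{equation}\label{ass}
\theta\text{ is general and }\Sigma_\theta(1,2,\dots,p-1)\text{ is smooth.}
\end{equation}
We regard $A$ as a cycle in which $x$ has the neighbours $x\pm1$. An \textit{$a$-window} is a set of $a$ consecutive points. The \textit{blocks} of a subset of $A$ are its connected components, and a subset is \textit{independent} if it contains no two neighbours. Define $f\colon A\to\R$ by
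$$f(x-1)-f(x)=\theta(x),\qquad \sum_xf(x)=0.$$
Since $\theta$ is general, $f$ is injective.

Let $B=(1,-1,a)$ with $2\leq a\leq p-2$, and index the coordinates of $w$ by $B$. The linear forms
$$z=w_1+w_{-1},\qquad s=pw_{-1},\qquad m=w_a+aw_{-1}$$
are a basis of $M$, so they identify $N$ with $\Z^3$. Put $y(x)=c(x+1)-c(x)+w_{-1}$. On the plane $z=1$, formula \eqref{dual} becomes
\begin{equation}\label{LP}
\Phi(1,s,m)=\max\Big\{\sum_x f(x)y(x)\;\Big|\;0\leq y\leq1,\ \sum_xy(x)=s,\ \sum_{x\in W}y(x)\leq m\text{ for all $a$-windows }W\Big\}.
\end{equation}
Averaging shows that such a $y$ exists only if $(1,s,m)$ lies in the orthant.

For $B=(1,-1,2,-2)$ we take $a=2$ and the fourth basis vector $\ell=2w_{-1}-w_{-2}$ of $M$. Then $\Phi(1,s,m,\ell)$ is given by \eqref{LP} with the additional constraints $y(x)+y(x+1)\geq\ell$. On the orthant we have $\ell\leq 2s/p$.

In both cases the fan is smooth by remark \ref{face}. Moreover $\Phi$ vanishes where $z=0$, because there $c$ has to be constant.

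\subsection{Three conditions}

For $j\in A$ put $U_j=\{x\in A\mid f(x)>f(j)\}$. For $t\in\R$ and $I\subset A$ put $\wt_t(I)=\sum_{x\in I}(f(x)-t)$.

\begin{lem}\label{triangle}
Let $j\in A$, $t=f(j)$, and suppose that $U_j$ contains an $a$-window, where $2\leq a\leq p-2$. For $m\geq0$ let
$$\Psi(m)=\max\Big\{\sum_x(f(x)-t)y(x)\;\Big|\;0\leq y\leq1,\ \sum_{x\in W}y(x)\leq m\text{ for all $a$-windows }W\Big\}.$$
Then there is an $m_0\in[a-1,a)$ such that all maximisers $y$ for $\Psi(m_0)$ have the same sum $\sum_xy(x)$.
\end{lem}

\begin{proof}
The function $\Psi(m)=\max_s(\Phi(1,s,m)-ts)$ is concave and piecewise linear. For $m\geq a$ it is constant, and the maximisers are the functions $\one_{U_j}+\tau\one_{\{j\}}$ with $0\leq\tau\leq1$. For $m<a$ we have $\Psi(m)<\Psi(a)$, since $U_j$ contains an $a$-window. So the slope $\lambda$ of $\Psi$ immediately to the left of $a$ is positive. Let $[m_0,a]$ be the maximal interval on which $\Psi$ has this slope. The linear form
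\begin{equation}\label{Lambda}
\Lambda=ts+\lambda m+(\Psi(a)-\lambda a)z
\end{equation}
satisfies $\Lambda\geq\Phi$ where $z=1$, hence on the whole orthant. Let $\sigma=\{\Lambda=\Phi\}$. As $\lambda>0$, this cone meets the plane $z=0$ only in the origin. So it is the cone over the polygon
$$K=\Big\{\Big(\sum_xy(x),\,m\Big)\;\Big|\;m_0\leq m\leq a,\ y\text{ a maximiser for }\Psi(m)\Big\}.$$
The top edge of $K$ has the end points $(|U_j|,a)$ and $(|U_j|+1,a)$. Since $\sigma$ is smooth, $K$ is a triangle, so it has only one point with $m=m_0$. Let $(z_0,s_0,z_0m_0)\in\Z^3$ be the primitive generator through this point. The three generators of $\sigma$ have determinant $\pm z_0(a-m_0)$. Hence $a-m_0=1/z_0\leq1$.
\end{proof}

\begin{prop}\label{conditions}
The function $f$ has the following properties.
\begin{enumerate}
\item[(a)] Every $j\in A$ lies in a longest block of $U_j\cup\{j\}$.
\item[(b)] If $U_j$ contains two neighbours, then every independent subset of $U_j$ which maximises $\wt_{f(j)}$ contains a neighbour of $j$.
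\item[(c)] The two neighbours of the global minimum of $f$ are not both local maxima.
\end{enumerate}
\end{prop}

\begin{proof}
We write $U=U_j$ and $t=f(j)$.

(a) Otherwise $U$ has a block with $a$ points which is longer than the block of $j$ in $U\cup\{j\}$. Then $2\leq a\leq p-2$, and every $a$-window through $j$ contains at most $a-2$ points of $U$. Take $m_0$ as in lemma \ref{triangle}. A maximiser $y$ for $\Psi(m_0)$ vanishes outside $U\cup\{j\}$. As $m_0\geq a-1$, it remains a maximiser if $y(j)$ is replaced by any number in $[0,1]$. This contradicts the lemma.

(b) Let $a=2$ and let $I\subset U$ be independent of maximal weight. We claim that for $0\leq\mu<1$ the function
$$y_\mu=(1-\mu)\one_I+\mu\one_U$$
is a maximiser for $\Psi(1+\mu)$. It clearly satisfies the constraints. If $y$ does so too, then $q=(1-y)/(1-\mu)$ is non-negative with $q(x)+q(x+1)\geq1$, so it restricts to a fractional vertex cover of $U$. Since $U$ is a disjoint union of paths, the least weight of a fractional vertex cover is attained by an integral one, and hence equals $\wt_t(U\setminus I)$. Therefore
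$$\sum_x(f(x)-t)y(x)\leq\wt_t(U)-(1-\mu)\wt_t(U\setminus I),$$
with equality for $y_\mu$. This proves the claim.

If $I$ contains no neighbour of $j$, then $y_\mu(j\pm1)\leq\mu$, so $y_\mu(j)$ can be replaced by any number in $[0,1]$. For $1+\mu=m_0$ this contradicts lemma \ref{triangle}.

(c) Let $j$ be the global minimum, so that $U=A\setminus\{j\}$ is a path, and choose $I$ as in (b). Suppose that both ends $j\pm1$ of this path are local maxima. Then both lie in $I$. Otherwise we could increase the weight by adding the missing end and, if necessary, removing its neighbour.

Take $B=(1,-1,2,-2)$ and the form $\Lambda$ from \eqref{Lambda} with $a=2$. Additional constraints can only decrease a maximum, so $\Lambda\geq\Phi$ still holds. Thus $\sigma=\{\Lambda=\Phi\}$ is a smooth cone. By the claim in (b), $\Psi$ is affine on $[1,2]$. Hence the functions $\one_U$, $\one_I$ and $\frac12(\one_U+\one_I)$ show that $\sigma$ contains the points
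$$P=(1,\,p-1,\,2,\,1),\qquad Q=(1,\,|I|,\,1,\,0),\qquad R=\big(1,\,\tfrac12(p-1+|I|),\,\tfrac32,\,1\big)$$
in the coordinates $(z,s,m,\ell)$. For the last coordinate of $R$ we have used $j\pm1\in I$.

The intersection of $\sigma$ with $z=0$ is the ray through $e=(0,0,0,-1)$. So $e$ is a primitive generator of $\sigma$, and all other primitive generators have $z\geq1$. By smoothness, each lattice point of $\sigma$ with $z=1$ is a generator plus a non-negative integral multiple of $e$. The points $P-e$ and $Q-e$ violate $\ell\leq2s/p$, the second one because $|I|<p/2$. Hence $P$, $Q$ and $e$ are three distinct generators. But $P+Q-e=2R$ lies in $\sigma$, which is impossible in a simplicial cone.
\end{proof}

\begin{defin}
An injective function $f\colon A\to\R$ is \textit{admissible} if both $f$ and $-f$ have the properties (a), (b) and (c).
\end{defin}

For $d\in A\setminus\{0\}$ define $f_d$, up to an additive constant, by
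$$f_d(x)-f_d(x-1)=\theta(dx).$$
Multiplication by $d$ permutes the non-zero characters, so $x\mapsto\theta(dx)$ satisfies \eqref{ass} as well. Thus proposition \ref{conditions} applies to $-f_d$ and to $-f_{-d}$. Up to a constant we have $-f_{-d}(x)=f_d(-x-1)$, and the three properties are invariant under reflection of the cycle. We conclude:
\begin{equation}\label{alladm}
f_d\text{ is admissible for every }d\neq0.
\end{equation}

\section{The cyclic groups of prime order}

We now show that \eqref{alladm} is impossible. In section \ref{runs} we study a single admissible function. In section \ref{signs} we compare different values of $d$ to determine the signs of $\theta$. The contradiction then follows in section \ref{contra} from two values of $d$.

\subsection{The runs of an admissible function}\label{runs}

The local extrema of an injective function cut the cycle into an even number of monotone \textit{runs}. The \textit{length} of a run is its number of steps. We call a point \textit{inner} if it is not a local extremum, so a run of length $n$ has $n-1$ inner points.

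\begin{lem}\label{runlemma}
Let $f$ be admissible.
\begin{enumerate}
\item The lengths of consecutive runs differ by at most $1$.
\item If a run of length at least $3$ starts at a local extremum, then its second step is, in absolute value, at least as large as the first step of the other run starting there.
\item The set of lengths of the runs is either $\{n,n+1\}$ for some $n$, or $\{1,2,3\}$.
\end{enumerate}
\end{lem}

\begin{proof}
A local maximum $j$ forms a block of $U_j\cup\{j\}$ by itself. By (a), $U_j$ is then independent, so it consists of local maxima. Hence the local maxima lie above all other points. Likewise the local minima lie below all other points.

Start with the set of local maxima and add the inner points one at a time, in decreasing order of $f$. We call the resulting sets \textit{stages}. They are superlevel sets of $f$, and each of their blocks contains exactly one local maximum. We claim:
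\begin{equation}\label{sym}
\begin{array}{c}\text{in every stage, the numbers of points of a block on the two sides}\\ \text{of its maximum differ by at most }1.\end{array}
\end{equation}

Let the maximum be $0$. Suppose that its block is $[-r,r]$ at some stage and grows afterwards. Let $t_r$ be the value of $f$ at the next point added to it, and put $E_r=\{-r,-r+2,\dots,r\}$. Together with \eqref{sym} we prove by induction on $r$:
\begin{equation}\label{Er}
E_r\text{ maximises }\wt_{t_r}\text{ among the independent subsets of }[-r,r].
\end{equation}
This is clear for $r=0$. Assume it for $r$, and suppose that the block eventually leaves $[-r-1,r+1]$. Let $j=\pm(r+2)$ be the first point added outside this interval. Put $t=f(j)<t_r$ and let $C\subset[-r-1,r+1]$ be the block of $0$ in $U_j$. As $f(\pm(r+1))\leq t_r$, every independent subset $I\subset C$ with $|I|\leq r+1$ satisfies
$$\wt_t(I)=\wt_{t_r}(I)+|I|(t_r-t)\leq\wt_{t_r}(E_r)+(r+1)(t_r-t)=\wt_t(E_r).$$
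The inner point $j$ has exactly one neighbour in $U_j$, and this neighbour lies in $C\setminus E_r$. Weights are maximised block by block, so by (b) the set $E_r$ does not maximise $\wt_t$ in $C$. A maximising set must therefore have $r+2$ elements. This forces $C=[-r-1,r+1]$ and the set to be $E_{r+1}$. We have proved \eqref{Er} for $r+1$, and also \eqref{sym}.

(1) Apply \eqref{sym} to the last stage, for $f$ and for $-f$.

(2) We may assume that the extremum is a maximum at $0$ and that $1$ and $2$ are inner points. By \eqref{sym} the block of $0$ passes through $[-1,1]$, and $t_1\geq f(2)$. Comparing $E_1$ with $\{0\}$ in \eqref{Er} gives $f(1)+f(-1)-f(0)\geq t_1$. Hence $f(1)-f(2)\geq f(0)-f(-1)$.

(3) Consider a run of length $n\geq2$ and an inner point $j$ of it. Let $u$ and $u'$ be the numbers of its inner points above and below $j$, so that $u+u'=n-2$. By \eqref{sym} for the stage $U_j$, the block of $j$ in $U_j\cup\{j\}$ has at most $2u+3$ points. If another run had at least $u+2$ inner points in $U_j$, then \eqref{sym} would give a block with at least $2u+4$ points, contrary to (a). So every other run has at most $u+1$ inner points above $j$. Using $-f$, it has at most $u'+1$ inner points below $j$. Hence its length is at most $n+1$.

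By (1) the lengths form an interval of integers. They are not all equal, since $p$ is odd and the number of runs is even. The assertion follows.
\end{proof}

\subsection{The signs of $\theta$}\label{signs}

Let $S=\{x\in A\mid\theta(x)>0\}$. The runs of $f_d$ correspond to the maximal progressions with difference $d$ on which $\theta$ has constant sign, the length of a run being the number of terms. The number of runs is the size of a symmetric difference, namely $r(d)=|S\,\triangle\,(S+d)|$.

\begin{prop}\label{unimodal}
There is a $d\neq0$ with $r(d)=2$.
\end{prop}

\begin{proof}
After rescaling we may assume that $r=r(1)$ is minimal among all $r(d)$. We distinguish the two cases of lemma \ref{runlemma}(3) for $f_1$.

\textit{The lengths are $1$, $2$ and $3$.} Then $r(d)\geq r>p/3$ for all $d$. So every $f_d$ has a run of length at most $2$, and by lemma \ref{runlemma}(3) it has none longer than $3$. If $\nu_i(d)$ denotes the number of its runs of length $i$, then
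\begin{equation}\label{count}
p=r(d)+\nu_2(d)+2\nu_3(d).
\end{equation}
Put $\alpha=|S|$ and $\beta=p-\alpha$. There are $2\alpha\beta$ ordered pairs of points with different signs, so $\sum_{d\neq0}r(d)=2\alpha\beta$. A triple $(x,x+d,x+2d)$ of non-constant sign contains exactly two pairs with different signs. Hence there are $3\alpha\beta$ such triples, and $\sum_{d\neq0}\nu_3(d)=p(p-1)-3\alpha\beta$. Summing \eqref{count} over $d$ yields
$$\sum_{d\neq0}\nu_2(d)=4\alpha\beta-p(p-1)\leq p-1.$$
By \eqref{count} each $\nu_2(d)$ is odd, so $\nu_2(d)=1$ for all $d$. But by lemma \ref{runlemma}(1), each of the two arcs between a run of length $1$ and a run of length $3$ contains a run of length $2$. So this case does not occur.

\textit{The lengths are $n$ and $n+1$.} Suppose $r\geq4$ and put $q=2n+1$, so that $0<q<p$. Let $n_1,\dots,n_r$ be the lengths in cyclic order. The set $S$ is a union of $r/2$ intervals. Translate each of them by $q$ and compare its end points with those of the next interval. This gives
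$$r(q)=|S\,\triangle\,(S+q)|\leq\sum_{i=1}^r|n_i+n_{i+1}-q|.$$
Every summand is at most $1$. At least one of them vanishes, because both lengths occur. Thus $r(q)<r$, contrary to minimality. Hence $r=2$.
\end{proof}

\subsection{The contradiction}\label{contra}

\begin{thm}\label{cyclic}
Let $p\geq5$ be prime and let $B$ be a list of characters of $\Z/p$ containing all non-trivial ones. Then $\Sigma_\theta(B)$ is not smooth for any general $\theta$.
\end{thm}

\begin{proof}
Otherwise \eqref{ass} holds by remark \ref{face}, and hence so does \eqref{alladm}. The latter is preserved by affine substitutions of $A$ and by $\theta\mapsto-\theta$. By proposition \ref{unimodal} we may therefore assume that $f_2$ has two runs. Their lengths are $(p\pm1)/2$ by lemma \ref{runlemma}(1), so we may further assume
$$S=\{0,2,4,\dots,p-1\}.$$

The local maxima of $f_1$ are then $0,2,\dots,p-3$, its local minima are $1,3,\dots,p-2$, and $p-1=-1$ is its only inner point. By (c) for $\pm f_1$, the global maximum is at $0$ and the global minimum is at $-2$. In particular $f_1(2)<f_1(0)$ and $f_1(-2)<f_1(-4)$, that is
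\begin{equation}\label{first}
\theta(1)+\theta(2)<0,\qquad\theta(-3)+\theta(-2)<0.
\end{equation}

The increasing run of $f_2$ has the $(p+1)/2\geq3$ steps $\theta(0),\theta(2),\dots,\theta(-3),\theta(-1)$. The decreasing run has the steps $\theta(1),\dots,\theta(-2)$. Lemma \ref{runlemma}(2), applied at both ends of the increasing run, gives
\begin{equation}\label{second}
\theta(-3)+\theta(1)\geq0,\qquad\theta(2)+\theta(-2)\geq0.
\end{equation}
The left hand sides of \eqref{first} and of \eqref{second} have the same sum, a contradiction.
\end{proof}

\section{Smoothness for arbitrary groups}

\subsection{Slices}

A constellation on $V$ restricts to a constellation on a slice. In this way the infinitely many entries of $\theta$ are replaced by finitely many.

\begin{prop}\label{slice}
Let $v\in V$ have a closed orbit and a non-trivial finite abelian stabiliser $H$ which acts faithfully on the slice $W=V/T_v(Gv)$. Suppose that the normalisation $Y$ of $\main{\theta}{V}$ is a resolution of $V\red G$. Then there is a general parameter $\vartheta$ for $H$ such that the normalisation of $\main{\vartheta}{W}$ is smooth.
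\end{prop}

\begin{proof}
By Luna's slice theorem \cite{Lun}, there is an affine open $H$-stable neighbourhood $W'$ of $0$ in $W$ and an \'etale morphism $U=W'/H\to V\red G$ such that
$$V\times_{V\red G}U\cong G\times^HW'.$$
In particular, the general fibre of $V\to V\red G$ is automatically a free orbit. The variety $Y_U=Y\times_{V\red G}U$ is smooth, and it is proper and birational over $U$.

Let $\F$ be the family of constellations over $Y_U$. The invariants act on each member through $\eta$, and $Y_U$ is reduced. So $\F$ is a sheaf on
$$Y_U\times_{V\red G}V\cong G\times^H(Y_U\times_UW').$$
Restriction to $Y_U\times_UW'$ is an equivalence between $G$-equivariant and $H$-equivariant coherent sheaves. It preserves flatness over $Y_U$, and its inverse is induction. We obtain a flat family $(E_y)_{y\in Y_U}$ of $H$-sheaves of finite length on $W$ with $\F_y=\Ind_H^GE_y$. Its general member is the structure sheaf of a free orbit, so all $E_y$ are constellations for $H$. Each isomorphism class occurs only finitely often, since $Y\to M_\theta(V)$ is finite.

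For a character $\chi$ of $H$ put $\theta_H(\chi)=\sum_\rho\theta_\rho\dim\Hom_H(\rho,\chi)\in\R$. This series converges absolutely. By Frobenius reciprocity, $\theta_H(E')=\theta(\Ind_H^GE')$ for every subsheaf $E'\subset E_y$. Choose $\delta\in\R^{\Irr G}$ with $\delta_\rho>0$ for all $\rho\notin D_-$ and $\sum_\rho\delta_\rho\dim\rho=0$, and define $\delta_H$ in the same way.

Let $0\neq F'\subsetneq\F_y$, and let $F''\subset F'$ be generated by the components of $F'$ of type $\rho\in D_-$. If $F''\neq0$, then $\theta(F')\geq\theta(F'')>0$. If $F''=0$, then $\theta(F')\geq0$ and $\delta(F')>0$. The regular representation of $H$ has only finitely many subrepresentations. Hence for small $\varepsilon>0$ the function $\theta_H+\varepsilon\delta_H$ is positive on all non-zero proper subsheaves of all $E_y$. The same holds for a nearby general rational parameter $\vartheta$.

Thus the family defines a morphism $Y_U\to\main{\vartheta}{W}\times_{W/H}U$. It is proper and birational with finite fibres, so it is the normalisation. Consequently the normalisation of $\main{\vartheta}{W}$ is smooth over a neighbourhood of $0\in W/H$. The image of its singular locus in $W/H$ is closed and stable under scalar multiplication, so it is empty.
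\end{proof}

\begin{proof}[Proof of theorem \ref{negative}]
The group $G$ contains a cyclic subgroup $H$ of prime order $p\geq5$. This is Cauchy's theorem if $G$ is finite, and otherwise $G$ contains a non-trivial torus. The variety $G/H$ is affine, so it embeds as a closed orbit $Gv$ in a $G$-module $V_1$. By Frobenius reciprocity there is a $G$-module $V_2$ containing all non-trivial characters of $H$. Put $V_0=V_1\oplus V_2$. If $G=H$, we can take $V_1=0$ and $V_2$ of type $\frac1p(1,\dots,p-1)$.

For $V\supset V_0$, the slice at $v$ contains $V_2$. If $\main{\theta}{V}$ or its normalisation were a resolution, propositions \ref{slice} and \ref{toric} would contradict theorem \ref{cyclic}.
\end{proof}

\subsection*{Application to binary forms}

Let $V$ be the $Sl_2$-module of binary forms of degree $d=2k+5$ with $k\geq1$, and let $v=(xy)^k(x^5+y^5)$. All roots of $v$ have multiplicity less than $d/2$, so its orbit is closed and its stabiliser $H$ is finite. As $d$ is odd, $H$ does not contain $-1$, so it is cyclic. It contains the diagonal subgroup of order $5$, hence it is diagonal and equal to this subgroup.

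The weights of $V$ include $\pm1,\pm3,\pm7$, and those of $T_v(Sl_2\,v)$ are $0,\pm2$. So the slice contains all four non-trivial characters of $H$. By the argument above, no moduli space of constellations resolves $V\red Sl_2$.

\begin{remark}\label{order72}
The conclusion of theorem \ref{negative} also holds for the group $G=\mathbb{F}_9\rtimes\mathbb{F}_9^\times$ of order $72$, with $V_0=\C[G]$. Apply proposition \ref{slice} to $H=\mathbb{F}_9$. As $G$ permutes the eight non-trivial characters of $H$ transitively, $\theta_H+\varepsilon\delta_H$ is constant on them. It is not zero, because constellations supported at $0$ have non-trivial subsheaves. So we can take $\vartheta=\pm1$ on these characters.

Let $B$ be their list. Then \eqref{dual} gives $\Phi(w)\leq\sum_aw_a$ on the orthant. Equality holds if $w$, extended by $w_0=0$, is subadditive: take $c(x)=w_x$ or $c(x)=-w_{-x}$, according to the sign. Hence the eight non-zero points of $N\cap[0,1)^8$ lie in a common cone. They all have coordinate sum $3$, so none of them is a sum of two non-zero lattice points of the orthant. If the cone were smooth, they would therefore be its generators and form a basis of $N$. But one third of their sum is $(1,\dots,1)\in N$.
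\end{remark}

\subsection{Iterated Hilbert schemes}

To prove theorem \ref{positive} we divide by one chief factor at a time. The construction and the shape of the stability parameter are those of Ishii, Ito and Nolla de Celis \cite{IIN}. We give a proof which works for the main component in any dimension.

\begin{lem}\label{small}
Let $K$ be one of the groups $\Z/2$, $\Z/3$, $(\Z/2)^2$, acting faithfully on a smooth quasi-projective variety $Y$. Then the main component of the $K$-Hilbert scheme of $Y$ is smooth.
\end{lem}

\begin{proof}
The question is \'etale local on $Y/K$. Replacing $K$ by a stabiliser, we may assume that $Y$ is a faithful module with diagonal action. The Hilbert scheme is covered by the open sets on which a fixed set of monomials, closed under taking divisors, is a basis of the cluster. The possible bases are the following, where $x,y,z$ are suitable coordinates.
$$\begin{array}{c|c|c}
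K&\text{basis}&\text{functions}\\ \hline
\Z/2&1,\ x&x^2\\
\Z/3&1,\ x,\ x^2&x^3\\
\Z/3&1,\ x,\ y&x^2/y,\ \ y^2/x\\
(\Z/2)^2&1,\ x,\ y,\ xy&x^2,\ \ y^2\\
(\Z/2)^2&1,\ x,\ y,\ z&xy/z,\ \ yz/x,\ \ zx/y
\end{array}$$
To the listed functions add the quotient of each remaining coordinate by the basis monomial with the same character. This gives $\dim Y$ algebraically independent functions. The coordinate ring of the chart of the main component is generated by the matrix entries of multiplication by the coordinates in the given basis. Our functions are among these entries, and every non-zero entry is a monomial in them. So the chart is an affine space.
\end{proof}

\begin{proof}[Proof of theorem \ref{positive}]
Let $1=G_0\subset G_1\subset\dots\subset G_r=G$ be a chief series. Its factors are among the groups of lemma \ref{small}. By induction on $i$ we construct a $G$-equivariant projective resolution $Y_i\to V/G_i$, a $G$-equivariant flat family $\F_i$ of constellations for $G_i$ over $Y_i$, and a parameter $\theta_i$ independent of $V$, such that:
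\begin{enumerate}
\item the general member of $\F_i$ is the structure sheaf of the corresponding orbit, and the $G_i$-invariants of $\F_i$ are $\ssh_{Y_i}$ with its natural $G$-action;
\item all members are $\theta_i$-stable;
\item the members $F_y$ are pairwise non-isomorphic, and the Kodaira--Spencer maps $T_yY_i\to\Ext^1(F_y,F_y)$ are injective.
\end{enumerate}
We start with $Y_0=V$, the structure sheaf of the diagonal and, formally, $\theta_0=0$.

Suppose that these data are given for $i$. For a sheaf $E$ of finite length on $Y_i$, let $T(E)$ be the $G_i$-equivariant $\C[V]$-module of sections of $\F_i\otimes_{\ssh_{Y_i}}E$. The functor $T$ is exact. By (2) and (3), on pairs of simple sheaves it is bijective on $\Hom$ and injective on $\Ext^1$. By the five lemma and induction on the length, the same holds for all pairs. So $T$ is fully faithful.

Each $T(E)$ is an iterated extension of members of $\F_i$. It thus lies in the abelian category of $\theta_i$-semistable modules of weight zero, whose simple objects are the stable ones. We claim that every submodule $F'\subset T(E)$ with $\theta_i(F')=0$ equals $T(E')$ for a subsheaf $E'\subset E$. Indeed, $F'$ is a subobject in this category. If it is non-zero, it contains a copy of some $F_y$ by the Jordan--H\"older theorem. By full faithfulness, the inclusion of $F_y$ in $T(E)$ comes from a simple subsheaf of $E$. We divide by this subsheaf and conclude by induction on the length.

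Put $K=G_{i+1}/G_i$ and let $Y_{i+1}$ be the main component of the $K$-Hilbert scheme of $Y_i$. It is smooth by lemma \ref{small}, and $G$ acts on it because $G_{i+1}$ is normal. Pulling $\F_i$ back to the universal cluster and pushing it forward to $Y_{i+1}$, we obtain a family $\F_{i+1}$ satisfying (1). Its member at a cluster $Z\subset Y_i$ is $T(\ssh_Z)$. For a representation $F$ of $G_{i+1}$ define
$$\theta_{i+1}(F)=\theta_i(F|_{G_i})+\varepsilon\big(\dim F^{G_i}-|K|\dim F^{G_{i+1}}\big).$$
We choose the rational number $\varepsilon>0$ so small that $\theta_i(F|_{G_i})>0$ implies $\theta_{i+1}(F)>0$ for all subrepresentations $F$ of the regular representation.

Let $0\neq F'\subsetneq T(\ssh_Z)$ be a $G_{i+1}$-equivariant submodule. Then $\theta_i(F')\geq0$. If equality holds, the claim gives $F'=T(J)$ for a non-zero proper ideal $J\subset\ssh_Z$. In this case $(F')^{G_i}=J$. Moreover $(F')^{G_{i+1}}=0$, since the $K$-invariants of $\ssh_Z$ are the constants. So $\theta_{i+1}(F')>0$ in all cases, which proves (2).

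By full faithfulness, $T(\ssh_Z)$ determines the sheaf $\ssh_Z$ and hence $Z$. A non-trivial first order deformation of $Z$ gives a non-split self-extension of $\ssh_Z$, which remains non-split under $T$. This proves (3) and completes the induction.

Finally, a small perturbation $\theta$ of $\theta_r$, independent of $V$, is generic and preserves (2). The resulting morphism $Y_r\to M_\theta(V)$ is proper. By (3) it is injective on points and on tangent vectors, so it is a closed immersion. By (1) its image is $\main{\theta}{V}$.
\end{proof}

\end{document}
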